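\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bk}{\boldsymbol{\kappa}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The limit profile of the 15 puzzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

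\begin{document}

\begin{abstract}
The $n^2-1$ puzzle on a torus is scrambled by repeatedly sliding a random neighbor into the empty square. We prove that after $\frac{5(\pi-1)}{4\pi^2}n^4(\log n+s)$ steps of the lazy chain, the total variation distance to uniformity tends to $2\Phi(e^{-s})-1$, where $\Phi$ is the normal distribution function. This determines the mixing time to within $o(n^4)$ and settles the question of the cut-off window. The result follows from an $L^2$ asymptotic for the density of the whole puzzle, which we prove on the torus and on the box in every fixed dimension $d\ge2$. At twice the time we obtain an asymptotic for every individual transition probability, and hence the limit profiles in $\ell^\infty$ and separation distance.
\end{abstract}

\maketitle

\section{Introduction}

In the $n^2-1$ puzzle, numbered pieces fill all but one square of an $n\times n$ board, and a move exchanges the empty square with an adjacent piece. Diaconis \cite{D88} asked how many random moves are needed to scramble the puzzle when the board is a torus. In the standard version of the chain, the empty square moves in each of the four directions, or holds, with probability $\frac15$. The mixing time has order $n^4\log n$ \cite{MR17,CH19}. Hough \cite{H26} recently proved cut-off at $\frac{5(\pi-1)}{4\pi^2}n^4\log n$, and left the width of the window open. We find both the window and the shape of the transition inside it. Throughout, $\Phi$ is the standard normal distribution function.

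\begin{theorem}\label{torus_theorem}
Fix $s\in\bR$. From any initial position, the total variation distance to uniformity of the $n^2-1$ puzzle on the torus after
\[
 \left\lfloor \frac{5(\pi-1)}{4\pi^2}\,n^4(\log n+s)\right\rfloor
\]
steps tends to $2\Phi(e^{-s})-1$ as $n\to\infty$.
\end{theorem}

This is a special case of an asymptotic for the law of the puzzle itself. Fix $d\geq2$, and let the board $\Lambda$ be the torus $(\zed/n\zed)^d$ or the box $\{1,\dots,n\}^d$. Set $N=n^d$ and $q=2d+1$. At each step the empty square holds, or attempts a move in one of the $2d$ directions, each with probability $1/q$. An attempt to leave the box is a hold. A configuration $\sigma$ lists the site $x_0(\sigma)$ of the empty square and the sites $x_1(\sigma),\dots,x_{N-1}(\sigma)$ of the pieces. Let $P$ be the transition matrix, $\Omega$ a communicating class, and
\[
 p_t(\sigma,\tau)=|\Omega|\,P^t(\sigma,\tau)
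\]
the density with respect to uniform measure on $\Omega$.

The slowest modes of the board are described by the following data:
\begin{align*}
 \text{torus:}&\quad \omega=2,\quad m=2d,\quad K(x,y)=2\sum_{\alpha=1}^d\cos\tfrac{2\pi(x^{(\alpha)}-y^{(\alpha)})}{n},\\
 \text{box:}&\quad \omega=1,\quad m=d,\quad K(x,y)=2\sum_{\alpha=1}^d\cos\tfrac{\pi(x^{(\alpha)}-1/2)}{n}\cos\tfrac{\pi(y^{(\alpha)}-1/2)}{n}.
\end{align*}
Define the overlap of two configurations by
\[
 Q(\sigma,\tau)=\frac1N\sum_{i=0}^{N-1}K(x_i(\sigma),x_i(\tau)),
\]
and put
\[
 \beta=\int_{[-\pi,\pi]^d}\frac{1-\cos2\vartheta_1}{\sum_\alpha(2-2\cos\vartheta_\alpha)}\frac{d\vartheta}{(2\pi)^d},
 \qquad r=\frac{1+\beta}{1-\beta},\qquad t_*=\frac{q\,r\,n^{d+2}}{\omega^2\pi^2}.
\]
Here $0<\beta<2/d$, so $r>1$. For $d=2$ one has $\beta=1-\frac2\pi$ and $r=\pi-1$.

\begin{theorem}\label{density_theorem}
Fix $s\in\bR$, and let $a=e^{-s}$ and $t=\lfloor t_*(\frac12\log N+s)\rfloor$. As $n\to\infty$,
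\[
 \max_{\sigma\in\Omega}\frac1{|\Omega|}\sum_{\tau\in\Omega}\left(p_t(\sigma,\tau)-\exp\left(a\sqrt N\,Q(\sigma,\tau)-\frac{ma^2}2\right)\right)^2\to0.
\]
\end{theorem}

\begin{cor}\label{profile_cor}
At the time $t$ of Theorem \ref{density_theorem}, uniformly in the initial position, the total variation distance to uniformity tends to
\[
 2\Phi\left(\tfrac12\sqrt m\,e^{-s}\right)-1.
\]
The relative entropy tends to $\frac m2e^{-2s}$, and the squared $d_2$ distance $\|p_t(\sigma,\cdot)-1\|_2^2$ tends to $\exp(me^{-2s})-1$.
\end{cor}

For example, on the ordinary $n\times n$ board with walls, the total variation distance at time $\frac{5(\pi-1)}{\pi^2}n^4(\log n+s)$ tends to $2\Phi(e^{-s}/\sqrt2)-1$. At twice the mixing time the approximation holds pointwise.

\begin{theorem}\label{uniform_theorem}
Fix $s\in\bR$ and let $t=\lfloor t_*(\log N+s)\rfloor$. As $n\to\infty$,
\[
 \max_{\sigma,\tau\in\Omega}\left|p_t(\sigma,\tau)-\exp\left(e^{-s}Q(\sigma,\tau)\right)\right|\to0.
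\]
In particular, uniformly in $\sigma$, the $\ell^\infty$ distance $\max_\tau|p_t(\sigma,\tau)-1|$ tends to $\exp(me^{-s})-1$, and the separation distance $\max_\tau(1-p_t(\sigma,\tau))$ tends to $1-\exp(-me^{-s})$.
\end{theorem}

The dimension is fixed in all of these results; we do not obtain uniformity in $d$.

\subsection{Discussion of method}
The main task is an upper bound for the trace of the heat kernel with the correct constant. Since the time is $\log N$ relaxation times, the low eigenvalues are needed with relative error $o(1/\log N)$. Relabeling the pieces splits the spectrum into sectors indexed by partitions of $N-1$. A sector whose partition has $k$ boxes below the first row is seen by following $k$ pieces and the empty square.

For $k\le N^{1-\delta}$ we remove one piece at a time. An explicit dipole correction turns each slow mode of the board into an approximate eigenfunction for one piece. Integrating the $k$th piece against this function nearly intertwines the generators for $k$ and $k-1$ pieces, and the error saves a power of $n$. This gives a recursion for the number of eigenvalues below a given level (Proposition \ref{recursion_prop}). The recursion is the principal new ingredient. The other $k-1$ pieces may lie anywhere, and the boundary of the box costs only a small error in a flow.

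For larger $k$ we cut the board into boundedly many cells. Dependence on the arrangement inside a cell acts as a potential which repels the empty square. The Poincar\'e inequality for the empty square, together with the fact that $r>1$, then shows that these sectors are negligible.

Finally, we test the heat kernel against a positive semidefinite kernel made from the approximate eigenfunctions. Jensen's inequality shows that Cauchy--Schwarz is asymptotically an equality for this pair, which identifies the density.

\subsection{Related work}
Morris and Raymer \cite{MR17} found the order of the mixing time on the two dimensional torus. Chu and Hough \cite{CH19} proved the Brownian limit for a single piece, including the factor $\pi-1$, and a Poisson limit for the fixed points. They also obtained the upper bound $O(n^4\log n)$ by comparison with 3-cycles, following \cite{DS93,HSZ15}. The factor $\pi-1$ is familiar from the study of diffusion by a single vacancy, see \cite{BH88}.

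The closest work is \cite{H26}, which proves cut-off at $(1+o(1))\frac{t_*}2\log N$ on the tori of dimension $d\geq2$ and on the two dimensional box. The upper bound there is spectral, so it also gives the leading order of the $d_2$ and $\ell^\infty$ mixing times. It does not give the window or the profile, and does not treat the box for $d\ge3$. Our division of the sectors into small depth, large depth and near-columns is the same as in \cite{H26}. Lemma \ref{sector_lemma}, the words in Lemmas \ref{three_cycle_lemma} and \ref{odd_lemma}, and the use of depths attached to regions of the board also have counterparts there. We include proofs, and no result of \cite{H26} is assumed.

Gaussian profiles for the exclusion process were proved by Lacoin \cite{L16} on the circle and by Chen \cite{C26} on higher dimensional tori. Theorem \ref{density_theorem} is an analogue of Chen's $L^2$ approximation by an exponential tilt. Hermon, Kozma and Salez \cite{HKS26} prove cut-off for exclusion on a wide class of graphs. These papers concern unlabeled particles. Among the standard devices used below are the corrector of homogenization theory, the eigenspace perturbation argument of Davis and Kahan \cite{DK70}, and IMS localization \cite{S83}.

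\section{Background and notation}\label{background_section}

We write $A\ll B$ or $A=O(B)$ for $|A|\le CB$, and $A\asymp B$ if $A\ll B\ll A$. Constants may depend on $d$ and on parameters which have been fixed, and $n$ is always large. Distances $|x-y|$ are $\ell^\infty$ distances, and $x\sim y$ denotes adjacency. For symmetric operators, $A\le B$ is meant in the sense of quadratic forms. By minimax it implies $\tr e^{-B}\le\tr e^{-A}$.

Let $\Delta\phi(x)=\sum_{y\sim x}(\phi(y)-\phi(x))$. Let $\phi_0=1,\phi_1,\dots$ be the usual real trigonometric product basis, orthonormal for the uniform probability on $\Lambda$, with $-\Delta\phi_j=\nu_j\phi_j$ and $\nu_j$ increasing. Then
\[
 \nu:=\nu_1=\dots=\nu_m=2-2\cos\frac{\omega\pi}n,\qquad \nu_{m+1}\ge2\nu,
\]
and $K(x,y)=\sum_{j=1}^m\phi_j(x)\phi_j(y)$. For fixed $j$, the function $\phi_j$ and its first and second differences are $O(1)$, $O(n^{-1})$ and $O(n^{-2})$, respectively. Put
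\[
 \gamma_j=\frac{\nu_j}{r(N-1)},\qquad \gamma=\gamma_1\asymp\frac1{Nn^2},\qquad\text{so that}\qquad \frac{\gamma t_*}q=1+O(n^{-2}).
\]

The \emph{canonical path} between two sites of a box adjusts the coordinates one after another. If the sides are $\asymp\ell$, these paths have length $O(\ell)$, and each site lies on $O(\ell^{d+1})$ of them. For this purpose the torus is regarded as a box by ignoring the edges which wrap around. Given a fixed integer $M\geq 2$, cutting each side of $\Lambda$ into $M$ nearly equal intervals gives a partition $\sB$ into $M^d$ \emph{cells} of side $\asymp\ell=n/M$. Dependence of constants on $M$ is displayed until $M$ has been chosen.

We use R.~M.~Wilson's theorem \cite{W74}. Consider the puzzle on a 2-connected graph with at least 8 vertices which is not a cycle. The permutations of the pieces obtainable with the empty square returning to its place form the alternating group if the graph is bipartite, and the symmetric group otherwise.

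For $\mu\vdash b$, let $S^\mu$ be the irreducible representation of $S_b$, of dimension $d_\mu$, and let $\mu'$ be the conjugate partition. Let $i=b-\mu_1$, and let $\bar\mu\vdash i$ be $\mu$ with its first row removed. Counting standard tableaux gives
\begin{equation}\label{dimension_bound}
 d_\mu\le\binom bi d_{\bar\mu},\qquad \sum_{\mu:\ \mu_1=b-i}d_{\bar\mu}^2\le i!.
\end{equation}
The multiplicity of $S^\mu$ in the permutation module on ordered $j$-tuples of distinct points is the dimension of the $S_{b-j}$-invariants of $S^\mu$. By the branching rule \cite{Sa01} it is $0$ if $j<i$, it is $d_{\bar\mu}$ if $j=i$, and it is always at most $\binom jid_{\bar\mu}$.

Let $\ct$ denote the content of a box of $\mu$, that is, its column minus its row. The sum of all transpositions acts on $S^\mu$ by $\sum\ct$, and the sum of all 3-cycles acts by $\sum\ct^2-\binom b2$. These formulas follow from the eigenvalues of the Jucys--Murphy elements \cite{Mu81}. The \emph{depth} of $\mu$ is
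\[
 \kappa(\mu)=b-\max(\mu_1,\mu_1').
\]

\begin{lemma}\label{character_lemma}
There is $c_0>0$ such that, for all large $b$, the average of the 3-cycles acts on $S^\mu$ by a scalar at most $1-c_0\kappa(\mu)/b$.
\end{lemma}

\begin{proof}
The scalar is $1-\frac{3D}{b(b-1)(b-2)}$, where $D=\sum_{j=0}^{b-1}j^2-\sum\ct^2$. We may assume $\mu_1\ge\mu_1'$. Suppose $\mu_1\ge b/2$. In reading order, the $i$th box below the first row has $|\ct|\le i$, so
\[
 D\ge\sum_{i=1}^{\kappa(\mu)}\left((\mu_1-1+i)^2-i^2\right)\ge\kappa(\mu)(\mu_1-1)^2.
\]
If $\mu_1<b/2$, then $|\ct|<b/2$ for every box, and $D\ge b^3/12-b^2/2$. In both cases $D\gg\kappa(\mu)b^2$.
\end{proof}

\section{Description of the random walk}

Let $\sX$ be the set of all $N!$ configurations, and write $h=x_0$ for the site of the empty square. Until Section \ref{profile_section}, expectations, inner products and norms refer to the uniform probability on $\sX$. For $y\sim h$, let $\nabla_yf$ be the increment of $f$ when the empty square moves to $y$, and put $|\nabla f|^2=\sum_{y\sim h}|\nabla_yf|^2$. Then $P=I-L/q$, where
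\[
 L=-\sum_{y\sim h}\nabla_y,\qquad \sE(f,g)=\langle f,Lg\rangle=\frac12\E\sum_{y\sim h}\nabla_yf\,\nabla_yg.
\]
We abbreviate $\sE(f)=\sE(f,f)$. The spectrum of $L$ lies in $[0,4d]$.

Fix an enumeration of $\Lambda$, so that each configuration has a sign. On a torus with $n$ odd, Wilson's theorem gives $\Omega=\sX$. In the other cases $\Lambda$ is bipartite and there are two classes. They are the level sets of
\begin{equation}\label{parity}
 \sgn(\sigma)(-1)^{h^{(1)}+\dots+h^{(d)}},
\end{equation}
and any transposition of two pieces exchanges them.

The group $S_{N-1}$ acts by relabeling the pieces, and this action commutes with the moves. Let $\sV_\lambda$ be the isotypic component of $\lambda\vdash N-1$, which has dimension $Nd_\lambda^2$. Multiplication by $\sgn$, or by \eqref{parity}, exchanges $\sV_\lambda$ and $\sV_{\lambda'}$.

Let $\sF_k$ be the space of functions of $(h,x_1,\dots,x_k)$. Let $\sH_k\subset\sF_k$ consist of the functions which, for each $1\le i\le k$, have conditional mean zero in $x_i$ given the other $k$ variables. In particular $\sH_0=\sF_0$. Both spaces are invariant under $L$.

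\begin{lemma}\label{sector_lemma}
If $A\ge0$ commutes with relabeling, then
\[
 \sum_{\lambda:\ \lambda_1=N-1-k}\tr(A|\sV_\lambda)\le\binom{N-1}k\tr(A|\sH_k).
\]
\end{lemma}

\begin{proof}
Write $\sV_\lambda=S^\lambda\otimes W_\lambda$, with $A$ acting on $W_\lambda$. The space $\sF_k$ consists of the invariants of a subgroup $S_{N-1-k}$. If $\lambda_1=N-1-k$, then $\sF_k\cap\sV_\lambda$ is a sum of $d_{\bar\lambda}$ copies of $W_\lambda$. It lies in $\sH_k$, because $S^\lambda$ has no $S_{N-k}$-invariants. Now apply \eqref{dimension_bound}.
\end{proof}

We also attach a depth operator $\kappa_B$ to each box $B\subset\Lambda$. The symmetric group of the sites $B\setminus\{v\}$ acts on the functions on $\{h=v\}$ by permuting the contents of these sites. Let $\kappa_B$ multiply the $\mu$-isotypic component of this action by $\kappa(\mu)$.

Thus $0\le\kappa_B\le|B|$. The operator $\kappa_B$ commutes with relabeling, with multiplication by $\sgn$ and by functions of $h$, and with $\kappa_{B'}$ for $B'$ disjoint from $B$. For $B=\Lambda$, the two actions on $\{h=v\}$ are the left and right regular representations, so $\kappa_\Lambda$ acts on $\sV_\lambda$ by $\kappa(\lambda)$.

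\begin{lemma}\label{commutator_lemma}
Let $v\sim v'$. Let $U$ be the unitary map from functions on $\{h=v'\}$ to functions on $\{h=v\}$ induced by the move between them. Then $\|U\kappa_B-\kappa_BU\|\le1$.
\end{lemma}

\begin{proof}
The map $U$ conjugates the group of $B\setminus\{v'\}$ to the group of a set of sites which either equals $B\setminus\{v\}$, or differs from it by adding or deleting one site. The depth operators of two such nested sets commute, since one is central in the larger group algebra. By the branching rule, their difference has only the eigenvalues $0$ and $1$.
\end{proof}

\section{Words and comparison}

For a function $f$ put $\fe(v)=\E[\one_{h=v}|\nabla f|^2]$, so that $\sum_v\fe(v)=2\sE(f)$. Suppose a word $w$ in the moves takes the empty square through $v_0,\dots,v_l$. Each move is a bijection from $\{h=v_i\}$ to $\{h=v_{i+1}\}$, so Cauchy--Schwarz gives
\begin{equation}\label{telescope}
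 \E\left[\one_{h=v_0}(f(w\sigma)-f(\sigma))^2\right]\le l\sum_{i<l}\fe(v_i).
\end{equation}

Let $\sigma^{y}$ be obtained from $\sigma$ by moving the empty square along the canonical path to $y\in\Lambda$. Each piece moves at most one step. If $\sigma$ is uniform, then $\sigma^y$ is uniform on $\{h=y\}$.

\begin{lemma}\label{transport_lemma}
For every $f$,
\begin{equation}\label{transport}
 \frac1N\sum_y\E\left[(f(\sigma^y)-f(\sigma))^2\right]\ll n^2\sE(f).
\end{equation}
Consequently, for every function $V\ge0$ on $\sX$,
\begin{equation}\label{spread}
 \E[f^2V]\ll\|f\|^2\max_\sigma\frac1N\sum_yV(\sigma^y)+n^2\sE(f)\max V.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{telescope}, the left side of \eqref{transport} is $\ll N^{-1}\cdot n\cdot n^{d+1}\sum_v\fe(v)$. For \eqref{spread}, write $\E[f^2V]=\frac1N\sum_y\E[(f^2V)(\sigma^y)]$ and use
\[
 f(\sigma^y)^2\le2f(\sigma)^2+2(f(\sigma^y)-f(\sigma))^2.\qedhere
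\]
\end{proof}

Let $\sC_Bf(\sigma)=\sum_c(f(c\sigma)-f(\sigma))^2$, where $c$ runs over the 3-cycles of pieces lying in $B$.

\begin{lemma}\label{three_cycle_lemma}
If $B$ is a box with sides $\asymp\ell$, then
\[
 \E[\one_{h\in B}\,\sC_Bf]\ll\ell^{3d+2}\sum_{v:\ \operatorname{dist}(v,B)\le2}\fe(v).
\]
In particular,
\begin{equation}\label{depth_comparison}
 \gamma\kappa_\Lambda\ll L,\qquad \sum_{B\in\sB}\one_{h\in B}\frac{\kappa_B}{|B|}\ll\frac{n^2}{M^2}L,
\end{equation}
with constants independent of $M$.
\end{lemma}

\begin{proof}
Let $D(v)$ be the ball of radius 2 about $v$ in $\Lambda$. By Wilson's theorem, $O(1)$ moves inside $D(v)$ suffice to bring the empty square and up to three marked pieces in $D(v)$ to prescribed sites. Likewise, $O(1)$ moves suffice to perform any 3-cycle of pieces in $D(v)$.

Mark the pieces at three sites $y_1,y_2,y_3\in B$. Let $v_0,\dots,v_l$ be the concatenation of the canonical paths from $h$ to $y_1$, to $y_2$, to $y_3$. For $i=0,1,\dots,l-1$, use moves in $D(v_i)$ to bring the empty square, and all marked pieces then in $D(v_i)$, into $D(v_i)\cap D(v_{i+1})$. A marked piece does not move until it is collected in this way, so at the end all three lie in $D(v_l)$. Cycle them there, and then reverse the earlier moves.

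The resulting word has length $O(\ell)$, depends only on $h,y_1,y_2,y_3$ and the orientation of the cycle, and performs exactly the desired 3-cycle. Apply \eqref{telescope} and sum over the four sites. Each site lies on $O(\ell^{3d+1})$ of the routes, which proves the first claim.

By Lemma \ref{character_lemma}, for $v\in B$,
\[
 \E[\one_{h=v}\,\sC_Bf]\gg\ell^{3d}\,\E[\one_{h=v}f\kappa_Bf]/|B|.
\]
Take $B=\Lambda$, or sum over the cells, to obtain \eqref{depth_comparison}.
\end{proof}

\begin{lemma}\label{odd_lemma}
On a torus with $n$ odd, $L\gg n^{-2}$ on $\sV_\lambda$ whenever $\lambda_1\le N/4$.
\end{lemma}

\begin{proof}
Send the empty square once around its row. This shifts the other $n-1$ pieces of the row cyclically. A sequence of $(n-3)/2$ three-cycles on consecutive sites, applied in order along the row, reduces the shift to a transposition. To perform them, let the empty square walk along an adjacent row, carry out each 3-cycle inside the current $D(v)$, and retrace its steps. The walk avoids the sites being cycled, so retracing cancels it.

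We have obtained one transposition in $O(n)$ moves. Any other is its product with at most two 3-cycles, each of which takes $O(n)$ moves. Translate these words to each position of the empty square. By \eqref{telescope}, the average of $\E[(f(c\sigma)-f(\sigma))^2]$ over all transpositions $c$ of pieces is $\ll n^2\sE(f)$. For $f\in\sV_\lambda$ this average equals
\[
 2\left(1-\tbinom{N-1}2^{-1}\sum\ct\right)\|f\|^2\ge\|f\|^2,
\]
since every content is at most $\lambda_1-1$.
\end{proof}

\section{An approximate eigenfunction for a single piece}\label{single_section}

Fix $0<\delta<1$ and put $R=n^{1-\delta/2}$. Let $\partial$ be the set of sites within distance $3R$ of the boundary of the box. On the torus let $\partial$ be empty.

Consider one piece at $x$ and the empty square at $h$, and write $z=h-x$. A \emph{flow} assigns a number $\theta_y(x,h)$ to each move $h\to y$, and changes sign when the move is reversed. Its divergence is $\sum_y\theta_y$, and $|\theta|^2=\sum_y\theta_y^2$. For any function $F$ on $\sX$, reversibility gives
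\begin{equation}\label{by_parts}
 \frac12\E\sum_y\theta_y\nabla_yF=-\E\Big[F\sum_y\theta_y\Big].
\end{equation}

\begin{proposition}\label{corrector_prop}
For each fixed $j\ge1$ there are a function $\psi=\psi_j(x,h)$ and a flow $\theta$ such that
\begin{equation}\label{divergence}
 \sum_{y\sim h}(\nabla_y\psi+\theta_y)=-\gamma_j\phi_j(x)
\end{equation}
and
\begin{equation}\label{corrector_bounds}
 |\psi-\phi_j(x)|\ll\frac{|z|^{1-d}}n,\quad |\nabla\psi|\ll\frac{|z|^{-d}}n,\quad |\theta|\ll\frac{|z|^{1-d}}{nR}+\frac{\one_{|z|=1,\,h\in\partial}}n.
\end{equation}
\end{proposition}

\begin{proof}
We first record a way to construct flows with $x$ fixed. Let $B_\rho$ be the ball of radius $\rho\ge1$ about $x$ in $\Lambda$.

\smallskip
$(*)$ \emph{A function $G$ on $B_\rho\setminus\{x\}$ with sum zero is the divergence of a flow on $B_\rho\setminus\{x\}$ of size $O(\rho\max|G|)$.}
\smallskip

To see this, set $G(x)=0$ and, for all $v,v'\in B_\rho$, send $G(v)/|B_\rho|$ along the canonical path from $v$ to $v'$. Then reroute what passes through $x$ inside the connected set $B_1\setminus\{x\}$.

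Let
\[
 g(z)=\int_{[-\pi,\pi]^d}\frac{1-\cos(z\cdot\vartheta)}{\sum_\alpha(2-2\cos\vartheta_\alpha)}\frac{d\vartheta}{(2\pi)^d}
\]
be the potential kernel of $\zed^d$, so that $\Delta g=\one_{\{0\}}$ and $g(2e_\alpha)=\beta$. Up to an error $O(|z|^{-d})$, it is an affine function of $\log\|z\|_2$ if $d=2$, and of $\|z\|_2^{2-d}$ if $d\ge3$ \cite[Theorems 4.3.1 and 4.4.4]{LL10}. Hence the odd function
\[
 \chi_\alpha(z)=\frac{g(z+e_\alpha)-g(z-e_\alpha)}{1+\beta}
\]
is $O(|z|^{1-d})$, and its first differences are $O(|z|^{-d})$. It vanishes at $0$ and at $\pm e_{\alpha'}$ for $\alpha'\ne\alpha$, and
\[
 \chi_\alpha(\pm e_\alpha)=\pm\frac\beta{1+\beta},\qquad \Delta\chi_\alpha=\frac{\one_{\{-e_\alpha\}}-\one_{\{e_\alpha\}}}{1+\beta}.
\]

Let $\zeta(z)=\zeta_0(z/R)$, where $\zeta_0$ is smooth and even, equals 1 on $[-\frac12,\frac12]^d$, and is supported in $[-1,1]^d$. Call $x$ \emph{interior} if it is at distance more than $2R$ from the boundary; on the torus every site is interior. Write $\phi=\phi_j$ and $D_\alpha\phi(x)=\frac12(\phi(x+e_\alpha)-\phi(x-e_\alpha))$. Define
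\[
 \psi(x,h)=\phi(x)+\one_{x\text{ interior}}\sum_\alpha D_\alpha\phi(x)\,\zeta(z)\chi_\alpha(z).
\]
The first two bounds in \eqref{corrector_bounds} follow at once.

On the move $y=x$, which exchanges the piece with the empty square, define $\theta$ by
\[
 \nabla_x\psi+\theta_x=\frac{\phi(h)-\phi(x)}r.
\]
This changes sign under reversal, and $\theta_x\ll n^{-1}$. If $x$ and $h=x\pm e_\alpha$ are both interior, then
\[
 \nabla_x\psi=\phi(h)-\phi(x)\mp\frac\beta{1+\beta}\left(D_\alpha\phi(x)+D_\alpha\phi(h)\right)=\frac{\phi(h)-\phi(x)}r+O(n^{-2}).
\]
So $\theta_x\ll n^{-2}$ in that case.

The other moves keep $x$ fixed. To satisfy \eqref{divergence} we need a flow on $\Lambda\setminus\{x\}$ with divergence
\[
 G(h)=-\gamma_j\phi(x)-\frac{\phi(h)-\phi(x)}r\one_{h\sim x}-\sum_{y\sim h,\,y\ne x}\nabla_y\psi(x,h).
\]
The sum of $G$ over $h\neq x$ is $-(N-1)\gamma_j\phi(x)-\Delta\phi(x)/r=0$.

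The last sum in $G$ vanishes if $x$ is not interior. If $x$ is interior and $z=\pm e_\alpha$, it equals
\[
 D_\alpha\phi(x)\left(\Delta\chi_\alpha(z)+\chi_\alpha(z)\right)=\mp D_\alpha\phi(x)/r.
\]
At all other $z$ it equals $\sum_\alpha D_\alpha\phi(x)\Delta(\zeta\chi_\alpha)(z)$. Therefore $G=-\gamma_j\phi(x)+G'+G''$, where:
\begin{itemize}
\item $G''$ is odd in $z$, is supported in $B_{R+1}$, and is $O(n^{-1}R^{-d-1})$;
\item $G'$ is supported on the neighbors of $x$, and is $O(n^{-2})$ for interior $x$ and $O(n^{-1})$ otherwise.
\end{itemize}
The total of $G'$ is $S=(N-1)\gamma_j\phi(x)\ll n^{-2}$. With $u_\rho$ the uniform probability on $B_\rho\setminus\{x\}$,
\[
 G=G''+(G'-Su_1)+S\sum_{\rho=1,2,4,\dots}(u_\rho-u_{2\rho}).
\]
Apply $(*)$ to each term. The first gives a flow of size $O(n^{-1}R^{-d})$ in $B_{R+1}$. The second gives a flow in $B_1$ of size $O(n^{-2})$, or $O(n^{-1})$ if $x$ is not interior. The remaining terms give a total of $O(n^{-2}|z|^{1-d})$. This proves the bound for $\theta$.
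\end{proof}

\begin{lemma}\label{product_lemma}
Fix $k$ and $1\le j_1,\dots,j_k\le m$, and let $v=\prod_{i=1}^k\psi_{j_i}(x_i,h)$. Then $\|v\|^2=1+O(n^{-1})$ and $\sE(v)=k\gamma(1+O(n^{-\delta/2}))$.
\end{lemma}

\begin{proof}
The first claim holds since $\psi_j=\phi_j+O(n^{-1})$. For $j\le m$, equations \eqref{by_parts}--\eqref{corrector_bounds} give
\[
 \sE(\psi_j)=\gamma\E[\psi_j\phi_j]-\frac12\E\sum_y\theta_y\nabla_y\psi_j=\gamma\left(1+O\left(\frac1R+\frac Rn\right)\right).
\]
By the product rule,
\[
 \nabla_yv=\sum_i\nabla_y\psi_{j_i}(x_i,h)\prod_{l\ne i}\left(\phi_{j_l}(x_l)+O(n^{-1})\right).
\]
On squaring, each diagonal term contributes $(1+O(n^{-1}))\sE(\psi_{j_i})$ to $\sE(v)$. Each cross term contributes
\[
 \ll n^{-2}\,\E\left[|h-x_i|^{-d}|h-x_l|^{-d}\right]\ll\gamma(\log n)^2/N.\qedhere
\]
\end{proof}

\section{The spectrum of several pieces}

Keep $\delta$ fixed, and let $1\le k\le N^{1-\delta}$. All estimates in this section are uniform in $k$. Call the pieces $1,\dots,k$ marked. For $f\in\sH_k$ and $i\le k$ define
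\[
 A_{i,j}f=\E\left[\psi_j(x_i,h)f\ \middle|\ h,\ (x_l)_{1\le l\le k,\ l\ne i}\right].
\]
Then $A_{k,j}$ maps $\sH_k$ into $\sH_{k-1}$, because $\psi_j(x_k,h)$ does not depend on the other pieces. We first show that, at low energy, a typical marked piece occupies one of boundedly many modes.

\begin{lemma}\label{completeness_lemma}
For each $\eta>0$ there is $J$ such that, for large $n$, every $f\in\sH_k$ with $\|f\|=1$ and $\sE(f)\le4k\gamma$ satisfies
\[
 \frac1k\sum_{i=1}^k\sum_{j=1}^J\|A_{i,j}f\|^2\ge1-\eta.
\]
\end{lemma}

\begin{proof}
Condition on $h$ and the marked pieces other than $i$. Let $F_i$ be $f$ as a function of $x_i$, extended by zero to the $k$ excluded sites. Norms $\|\cdot\|_\Lambda$ refer to uniform probability on $\Lambda$. Let $\Pi$ be the projection onto the span of $\phi_0,\dots,\phi_J$. Since $F_i$ has sum zero, $k=o(N)$ and $\psi_j=\phi_j+O(n^{-1})$,
\begin{equation}\label{projection}
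 \sum_{j=1}^J\|A_{i,j}f\|^2\ge1-\E\|F_i-\Pi F_i\|_\Lambda^2-o(1).
\end{equation}

Choose $M$ large. Let $\bar F_i$ be constant on each cell, equal to the mean of $F_i$ over the sites of that cell which are not excluded. As $k=o(\ell^d)$, we have $\|\bar F_i\|_\Lambda\le(1+o(1))\|F_i\|_\Lambda$. The excluded sites contribute $o(\|F_i\|_\Lambda^2)$ to $\|F_i-\bar F_i\|_\Lambda^2$.

To bound the contribution of the other sites, note that a 3-cycle of piece $i$ with two unmarked pieces has the same effect on $f$ as moving piece $i$ to the site of one of them. Put $g_c(\sigma)=f(c\sigma)-f(\sigma)$, where $c$ runs over 3-cycles of one marked and two unmarked labels. Write $c\subset B$ for the event that these three pieces lie in $B$. Expressing a variance as a mean square difference gives
\begin{equation}\label{local_variance}
 \sum_i\E\|F_i-\bar F_i\|_\Lambda^2\ll o(k)+\ell^{-2d}\sum_{B\in\sB}\sum_c\E[\one_{c\subset B}\,g_c^2].
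\end{equation}

For $y\in B$ let $d_y(\sigma)=f(\sigma^y)-f(\sigma)$. Relabeling commutes with the moves, so
\[
 g_c(\sigma)=g_c(\sigma^y)-d_y(c\sigma)+d_y(\sigma).
\]
Insert this in \eqref{local_variance} and average over $y\in B$. The event $c\subset B$ is invariant under $c$, and holds for $O(k\ell^{2d})$ cycles. By \eqref{transport}, the two terms involving $d_y$ therefore contribute
\[
 \ll k\ell^{-d}\sum_{y\in\Lambda}\|d_y\|^2\ll kM^dn^2\sE(f)\ll M^dk^2/N=o(k).
\]
If $c\subset B$ in $\sigma$, then in $\sigma^y$ the three pieces lie in the box $B^+$ of sites within distance 1 of $B$. By Lemma \ref{three_cycle_lemma}, the remaining term contributes
\[
 \ll N\ell^{-3d}\sum_{B\in\sB}\E[\one_{h\in B}\,\sC_{B^+}f]\ll N\ell^2\sE(f)\ll k/M^2.
\]
Thus $\frac1k\sum_i\E\|F_i-\bar F_i\|_\Lambda^2\le\eta/10$ if $M$ is large enough.

With $M$ fixed, $\|\one_B-\Pi\one_B\|_\Lambda\to0$ as $J\to\infty$, uniformly in $n$ and $B\in\sB$. Indeed, the Fourier coefficients of an interval are bounded by a constant over the frequency. So $J$ can be chosen to make $\|\bar F_i-\Pi\bar F_i\|_\Lambda^2\le\frac\eta{10}\|\bar F_i\|_\Lambda^2$. The claim follows from \eqref{projection} and
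\[
 \|F_i-\Pi F_i\|_\Lambda\le\|F_i-\bar F_i\|_\Lambda+\|\bar F_i-\Pi\bar F_i\|_\Lambda.\qedhere
\]
\end{proof}

Let $\sN_k(\xi)$ count the eigenvalues of $L$ on $\sH_k$ which are at most $\xi$. Put $\epsilon=(\log n)^{-2}$.

\begin{proposition}\label{recursion_prop}
For each $\eta>0$ there is $J$ such that, for large $n$, all $1\le k\le N^{1-\delta}$ and all $\xi\le4k\gamma$,
\[
 \sN_k(\xi)\le(1+\eta)\sum_{j=1}^J\sN_{k-1}(\xi-\gamma_j+\epsilon\gamma).
\]
\end{proposition}

\begin{proof}
Let $f\in\sH_k$ be a unit eigenfunction with eigenvalue $\xi_f\le\xi$. Fix $j$, and put $\xi_j=\xi-\gamma_j+\epsilon\gamma$. In what follows $\psi=\psi_j$, $\phi=\phi_j$ and $\theta$ are evaluated at piece $k$, and $z=h-x_k$. Let $v=A_{k,j}f$, and let $u=u_f$ be the component of $v$ on the eigenvalues of $L|\sH_{k-1}$ exceeding $\xi_j$. We show that $u$ is small on average over $f$.

Define $Y$ by
\[
 \epsilon\gamma Y=\langle v,(L+\gamma_j-\xi_f)u\rangle=\langle u,(L+\gamma_j-\xi_f)u\rangle.
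\]
By the choice of $u$, and since $\xi_f\le4k\gamma$ and $k/N\le n^{-2\delta}$,
\begin{equation}\label{Y_bounds}
 \|u\|^2\le Y,\qquad n^2\sE(u)\le n^2\gamma(\epsilon+4k)Y\ll n^{-2\delta}Y.
\end{equation}

\emph{The intertwining identity.} We have $\langle v,(L-\xi_f)u\rangle=\sE(\psi f,u)-\sE(f,\psi u)$. Let a bar denote the mean of the values before and after a move. The product rule gives
\[
 \nabla(\psi f)\nabla u-\nabla f\,\nabla(\psi u)=2\bar f\,\nabla\psi\,\nabla u-\nabla\psi\,\nabla(fu).
\]
In the last term write $\nabla\psi=(\nabla\psi+\theta)-\theta$, and use \eqref{by_parts}, \eqref{divergence} and $\nabla(fu)=\bar u\nabla f+\bar f\nabla u$. The bars may then be dropped, because a product of two flows is unchanged by reversal. The result is
\begin{align}\label{identity}
 \epsilon\gamma Y=\gamma_j\langle f,(\psi-\phi)u\rangle&+\frac12\E\Big[u\sum_y\theta_y\nabla_yf\Big]\\
 \notag&+\frac12\E\Big[f\sum_y(\theta_y+2\nabla_y\psi)\nabla_yu\Big].
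\end{align}

\emph{The three error terms.} Put $w(z)=|z|^{-d}+1/k$, and for $i\le k$ define
\[
 a_i(f)=\gamma^{-1}\E\left[w(h-x_i)|\nabla f|^2\right],\qquad b_i(f)=N\,\E\left[|h-x_i|^{-d}f^2\right].
\]
In every configuration $\sum_iw(h-x_i)\ll\log n$, which bounds $\sum_ia_i$. To bound $\sum_ib_i$, apply \eqref{spread} with $V=\sum_i|h-x_i|^{-d}$. Here $V(\sigma^y)\ll\sum_i(1+|y-x_i(\sigma)|)^{-d}$, and $n^2\sE(f)\ll k/N$. Together these give
\begin{equation}\label{ab_bound}
 \frac1k\sum_{i=1}^k(a_i(f)+b_i(f))\ll\log n.
\end{equation}

The first term of \eqref{identity} is $O(\gamma n^{-1}Y^{1/2})$.

The second is at most $(\gamma a_k)^{1/2}\,\E[u^2|\theta|^2/w]^{1/2}$. Given $h,x_1,\dots,x_{k-1}$, the site $x_k$ is uniform on at least $N/2$ sites, and $u$ does not depend on it. By \eqref{corrector_bounds},
\[
 \sum_{x_k}\frac{|\theta|^2}w\ll\frac1{n^2R^2}\sum_z|z|^{2-2d}\min(|z|^d,k)+\frac{\one_{h\in\partial}}{n^2}
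 \ll\frac{k^{2/d}\log n}{n^2R^2}+\frac{\one_{h\in\partial}}{n^2}.
\]
Now $k^{2/d}/R^2\le n^{-\delta}$. Also \eqref{spread} gives $\E[u^2\one_{h\in\partial}]\ll n^{-\delta/2}\|u\|^2+n^2\sE(u)$. Using \eqref{Y_bounds}, the second term is $O(\gamma n^{-\delta/4}(a_kY)^{1/2})$.

For the third term use $|\theta|+|\nabla\psi|\ll R^{-1}|z|^{-d}$. Since $|\nabla u|$ does not depend on $x_k$, Cauchy--Schwarz bounds it by a constant times
\[
 \frac1R\left(\frac{b_k}N\right)^{1/2}\left(\frac{\log n}N\,\sE(u)\right)^{1/2}\ll\gamma n^{-\delta/2}(b_kY\log n)^{1/2}.
\]
Inserting the three estimates in \eqref{identity} gives
\begin{equation}\label{leakage}
 \|u_f\|^2\le Y\ll\epsilon^{-2}n^{-\delta/2}\left(1+a_k(f)+b_k(f)\right).
\end{equation}

\emph{Counting.} Let $f$ run over an orthonormal eigenbasis for the eigenvalues at most $\xi$ in $\sH_k$. The span of this basis is invariant under permutations of the marked pieces. The sums over $f$ of $a_i(f)$, $b_i(f)$ and $\|A_{i,j}f\|^2$ are traces of quadratic forms on this span, so they do not depend on $i$. By \eqref{ab_bound} and \eqref{leakage},
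\[
 \sum_f\|u_f\|^2=o(\sN_k(\xi)).
\]
Let $f'$ run over an orthonormal eigenbasis for the eigenvalues at most $\xi_j$ in $\sH_{k-1}$. By Bessel's inequality,
\[
 \sum_f\|A_{k,j}f-u_f\|^2=\sum_{f'}\sum_f\langle f,\psi f'\rangle^2\le\sum_{f'}\|\psi f'\|^2\le(1+o(1))\sN_{k-1}(\xi_j).
\]
Here we used that the conditional mean of $\psi^2$ given $h,x_1,\dots,x_{k-1}$ is at most $1+o(1)$. Choose $J$ by Lemma \ref{completeness_lemma} with a small parameter $\eta'$, and sum over $j\le J$:
\[
 (1-\eta')\sN_k(\xi)\le\sum_{j=1}^J\sum_f\|A_{k,j}f\|^2\le(1+o(1))\sum_{j=1}^J\sN_{k-1}(\xi_j)+o(\sN_k(\xi)).
\]
This proves the proposition.
\end{proof}

\begin{cor}\label{small_depth_cor}
If $Ne^{-\gamma T}\to a^2\in(0,\infty)$, then
\[
 \limsup_{n\to\infty}\sum_{0\le k\le N^{1-\delta}}\binom{N-1}k\tr(e^{-TL}|\sH_k)\le e^{ma^2}.
\]
\end{cor}

\begin{proof}
Let $Z_k=\tr(e^{-TL}|\sH_k)=\int_0^\infty Te^{-T\xi}\sN_k(\xi)\,d\xi$. Use Proposition \ref{recursion_prop} for $\xi\le4k\gamma$, and $\sN_k\le N^{k+1}$ for larger $\xi$. This gives
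\[
 Z_k\le(1+\eta)\sum_{j=1}^Je^{-T(\gamma_j-\epsilon\gamma)}Z_{k-1}+N^{k+1}e^{-4k\gamma T}.
\]
We have $\epsilon\gamma T\to0$, and $\gamma_j\ge2\gamma$ for $j>m$. So, with $A=(1+2\eta)ma^2$ and $n$ large,
\[
 N^kZ_k\le A\,N^{k-1}Z_{k-1}+(C/N)^k.
\]
Also $Z_0=\sum_je^{-T\nu_j}=1+o(1)$. By induction $N^kZ_k\le(1+o(1))A^k$, uniformly in $k$. The sum is therefore at most $(1+o(1))e^A$, and we let $\eta\to0$.
\end{proof}

\section{Large depth and the upper bound for the trace}

\begin{proposition}\label{large_depth_prop}
There are $M$ and $c_1,C_1>0$, depending only on $d$, such that
\[
 L\ge\gamma\Big(\sum_{B\in\sB}\kappa_B+c_1\kappa_\Lambda-C_1N^{2/3}\Big).
\]
\end{proposition}

\begin{proof}
We begin with an inequality on the board, in which averages over $\Lambda$ are denoted by a bar. Let $0\le\rho\le1$ and $\varphi$ be functions on $\Lambda$. By Cauchy--Schwarz and the bound $\frac1{1+M\rho}\le1-\frac M{M+1}\rho$,
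\[
 \bar\varphi^{\,2}\le\left(1-\tfrac M{M+1}\bar\rho\right)\overline{(1+M\rho)\varphi^2}.
\]
Hence
\begin{equation}\label{schrodinger}
 \operatorname{Var}(\varphi)+M\,\overline{\rho\varphi^2}\ge\tfrac M{M+1}\,\bar\rho\ \overline{\varphi^2}.
\end{equation}

Next we localize in the commuting operators $\bk=(\kappa_B)_{B\in\sB}$. Put $W=N^{2/3}$. Let $\chi$ be a fixed smooth real function supported in $[-1,1]^{\sB}$ with $\int\chi^2=1$, and let $\chi_W(\bs)=W^{-|\sB|/2}\chi(\bs/W)$. For $\bs\in\bR^{\sB}$ set $f_\bs=\chi_W(\bk-\bs)f$. Then $\int\langle f_\bs,Af_\bs\rangle\,d\bs=\langle f,Af\rangle$ for every $A$ commuting with $\bk$.

Extend $\sE$ to complex functions as a Hermitian form. Lemma \ref{commutator_lemma}, and the bound $\|e^{iA}-e^{iA'}\|\le\|A-A'\|$ for symmetric operators, give
\[
 \sE(e^{2\pi i\mathbf u\cdot\bk}f)^{1/2}\le\sE(f)^{1/2}+O(\|\mathbf u\|_1)\|f\|.
\]
By Plancherel's theorem in $\bs$,
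\begin{align}\label{IMS}
 \int\sE(f_\bs)\,d\bs&=\int|\hat\chi_W(\mathbf u)|^2\,\sE(e^{2\pi i\mathbf u\cdot\bk}f)\,d\mathbf u\\
 \notag&\le\left(1+\tfrac1M\right)\sE(f)+O_M(W^{-2})\|f\|^2.
\end{align}

Fix $\bs$ with $f_\bs\ne0$. On the spectral support of $f_\bs$ we have
\[
 \kappa_B-2W\le(s_B-W)_+\le\kappa_B\le|B|.
\]
Let $\rho=(s_B-W)_+/|B|$ on the cell $B$, and let $\varphi(v)=\E[f_\bs^2\mid h=v]^{1/2}$. Each move acts unitarily between the fibers $\{h=v\}$. By the triangle inequality, $\sE(f_\bs)$ is at least the Dirichlet form of $\varphi$ on $\Lambda$, which is at least $\nu\operatorname{Var}(\varphi)$.

Put $V=\sum_B\one_{h\in B}\kappa_B/|B|$. Then $\langle f_\bs,Vf_\bs\rangle\ge\overline{\rho\varphi^2}$, so \eqref{schrodinger} gives
\[
 \sE(f_\bs)+M\nu\langle f_\bs,Vf_\bs\rangle\ge\frac M{M+1}\frac\nu N\Big\langle f_\bs,\sum_B(\kappa_B-2W)f_\bs\Big\rangle.
\]
Integrate in $\bs$ and use \eqref{IMS}. By \eqref{depth_comparison}, $M\nu V\ll L/M$. Also $\nu/N\sim r\gamma$, and $W^{-2}\ll\gamma N^{2/3}$ because $\gamma\gg N^{-2}$. Therefore
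\[
 \left(1+O\left(\tfrac1M\right)\right)L\ge\tfrac M{M+1}(r-o(1))\,\gamma\sum_B\kappa_B-O_M(\gamma N^{2/3}).
\]
Since $r>1$, we can fix $M$ so that $L\ge r'\gamma\sum_B\kappa_B-O(\gamma N^{2/3})$ with $r'>1$. Take the convex combination of this inequality, with weight $1/r'$, and the inequality $L\gg\gamma\kappa_\Lambda$ from \eqref{depth_comparison}.
\end{proof}

\begin{theorem}\label{trace_theorem}
If $Ne^{-\gamma T}\to a^2\in(0,\infty)$, then
\[
 \limsup_{n\to\infty}\ \tr(e^{-TL}|L^2(\Omega))\le e^{ma^2}.
\]
\end{theorem}

\begin{proof}
Take $M$ and $c_1$ from Proposition \ref{large_depth_prop}, and put $\delta=\min(c_1/2,1/4)$ and $p=e^{-\gamma T}\ll1/N$.

We first bound the trace of $p^{\sum_B\kappa_B}$ on $\sF_k$. Fix $h$ and the cell containing each marked piece, which can be done in at most $NM^{dk}$ ways. The corresponding subspace is a tensor product over the cells. A cell with $b$ sites other than $h$, and $j$ marked pieces, contributes the permutation module on ordered $j$-tuples from $b$ points.

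In this module the components with $\mu_1=b-i$ have total dimension at most $\binom ji\binom bi\,i!\le\binom jib^i$, by Section \ref{background_section}. So the components with $\mu_1\ge\mu_1'$ contribute at most $(1+pb)^j$ to the trace of $p^{\kappa_B}$.

A component with $\mu_1'>\mu_1$ can occur only if $b-j\le\mu_1<\mu_1'\le j+1$, which forces $b\le2j$. Those with $\mu_1'=b-i$ have total dimension at most $\sum d_\mu^2\le\binom bib^i$. Together they contribute at most $(1+pb)^{b}\le(1+pb)^{2j}$. As $pb=O(1)$, we conclude that for $k\ge1$,
\[
 \tr\left(p^{\sum_B\kappa_B}\,\middle|\,\sF_k\right)\le NC^k.
\]

Multiplication by $\sgn$ commutes with each $\kappa_B$ and exchanges $\lambda$ with $\lambda'$. Hence Proposition \ref{large_depth_prop} and Lemma \ref{sector_lemma} give
\[
 \sum_{\kappa(\lambda)=k}\tr(e^{-TL}|\sV_\lambda)\le p^{\,c_1k-C_1N^{2/3}}\cdot2\binom{N-1}kNC^k.
\]
For $k>N^{1-\delta}$ we have $\binom{N-1}k\le(eN^\delta)^k$ and $N^{2/3}=o(k)$. The right side is then at most $N^{-c_1k/4}$, so the sectors of depth greater than $N^{1-\delta}$ contribute $o(1)$ in total.

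By Lemma \ref{sector_lemma} and Corollary \ref{small_depth_cor}, the sectors with $\lambda_1\ge N-1-N^{1-\delta}$ contribute at most $e^{ma^2}+o(1)$. It remains to treat their conjugates.

If $\Lambda$ is bipartite, multiplication by \eqref{parity} commutes with $L$, so the conjugates contribute the same amount. The trace on $\Omega$ is half the trace on $\sX$, and the theorem follows. On an odd torus, the conjugates have total dimension $\exp(o(N\log N))$. By Lemma \ref{odd_lemma}, $TL\gg N\log N$ on them, so they contribute $o(1)$.
\end{proof}

\section{The limit profile, proof of Theorems \ref{torus_theorem}, \ref{density_theorem} and \ref{uniform_theorem}}\label{profile_section}

Norms and inner products now refer to the uniform probability on $\Omega$ or on $\Omega\times\Omega$. Fix $a>0$ and put
\[
 G(\sigma,\tau)=G_\sigma(\tau)=\exp\left(a\sqrt N\,Q(\sigma,\tau)-ma^2/2\right).
\]
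Apply Lemma \ref{permutation_lemma} of the appendix to the array $K(x_i(\sigma),x)$. It shows that $\sqrt NQ(\sigma,\cdot)$ is asymptotically normal with mean 0 and variance $m$, and that $G_\sigma$ has bounded moments of every order. The array $K(x_i(\sigma),x)+K(x_i(\sigma'),x)$ has mean square $2m+2Q(\sigma,\sigma')$, so the same lemma gives
\begin{equation}\label{G_inner}
 \langle G_\sigma,G_{\sigma'}\rangle=\exp\left(a^2Q(\sigma,\sigma')\right)+o(1).
\end{equation}
Passing to subsequences shows that these statements are uniform in $\sigma$ and $\sigma'$. Note that $Q(\sigma,\sigma)=m$, and $|Q|\le m$ by Cauchy--Schwarz.

\begin{proof}[Proof of Theorem \ref{density_theorem}]
We prove the theorem for any sequence of integers $t$ such that $T=t/q$ satisfies $\sqrt Ne^{-\gamma T}\to a$. This includes the sequence in the statement.

\emph{Continuous time.} Let $H(\sigma,\tau)=|\Omega|e^{-TL}(\sigma,\tau)$. By Theorem \ref{trace_theorem},
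\begin{equation}\label{H_norm}
 \|H\|^2=\tr(e^{-2TL}|L^2(\Omega))\le e^{ma^2}+o(1).
\end{equation}
Construct the $\psi_j$ with $\delta=\frac12$. Write $x_i,h$ for the sites in $\sigma$ and $x_i',h'$ for those in $\tau$, and define
\[
 F(\sigma,\tau)=\prod_{i=1}^{N-1}\Big(1+\frac a{\sqrt N}\sum_{j=1}^m\psi_j(x_i,h)\psi_j(x_i',h')\Big).
\]
By \eqref{corrector_bounds}, $\sum_i|\psi_j(x_i,h)-\phi_j(x_i)|\ll1$. Hence
\[
 \log F=a\sqrt N\,Q(\sigma,\tau)-\frac{a^2}{2N}\sum_{i=0}^{N-1}K(x_i,x_i')^2+O(N^{-1/2}).
\]
The quantity $\frac1N\sum_iK(x_i,x_i')^2$ converges in probability to $m$, by \eqref{maurey}. Thus $F/G$ is bounded and tends to 1 in probability. Since $G$ has bounded fourth moment, $\|F-G\|\to0$. In particular $\|F\|^2\to e^{ma^2}$.

Expanding the product gives
\[
 \langle H,F\rangle=\sum_{k\ge0}\left(\frac a{\sqrt N}\right)^k\sum_v\langle v,e^{-TL}v\rangle,
\]
where $v$ runs over the $\binom{N-1}km^k$ products $\prod_{i\in I}\psi_{j_i}(x_i,h)$ with $|I|=k$ and $1\le j_i\le m$. Every term is nonnegative. For fixed $k$, the joint law of $h$ and $k$ pieces is the same on $\Omega$ as on $\sX$. By Jensen's inequality and Lemma \ref{product_lemma},
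\[
 \langle v,e^{-TL}v\rangle\ge\|v\|^2\exp\left(-T\frac{\sE(v)}{\|v\|^2}\right)=(1+o(1))\left(\frac a{\sqrt N}\right)^k.
\]
Therefore $\liminf\langle H,F\rangle\ge\sum_k(ma^2)^k/k!=e^{ma^2}$. With \eqref{H_norm} this gives $\|H-F\|\to0$, and so $\|H-G\|\to0$.

\emph{Discrete time.} Summing over the eigenvalues $\xi$ of $L$ on $\Omega$,
\[
 \|p_t-H\|^2=\sum_\xi\left((1-\xi/q)^t-e^{-\xi T}\right)^2.
\]
There are at most $N!$ terms with $q<\xi\le4d$. Each is $O(e^{-ct})$ for some $c>0$, so their sum is $o(1)$. For $\xi\le q$,
\[
 \left|(1-\xi/q)^t-e^{-\xi T}\right|\ll t\xi^2e^{-\xi T}\ll t\gamma^2e^{-\xi(T-1/\gamma)}.
\]
We have $t\gamma^2\to0$, and the trace at time $2(T-1/\gamma)$ is bounded by Theorem \ref{trace_theorem}. Hence $\|p_t-G\|\to0$.

\emph{The initial position.} By relabeling, $D_t(\sigma)=\|p_t(\sigma,\cdot)-G_\sigma\|^2$ depends only on $h(\sigma)$. We have shown that its average over $h$ tends to 0. The same holds for $t'=t-n^2$, since $\gamma n^2\to0$.

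Run the chain for $n^2$ steps from $\sigma$, and call the result $\sigma'$. The empty square performs lazy random walk on $\Lambda$, so $h(\sigma')$ takes each value with probability $O(1/N)$. Thus $\E_\sigma D_{t'}(\sigma')\to0$ uniformly in $\sigma$. Each step changes $Q(\sigma,\cdot)$ by $O(\frac1{Nn})$, so $Q(\sigma,\sigma')=m+O(n^{-1})$. By \eqref{G_inner}, $\|G_{\sigma'}-G_\sigma\|\to0$ uniformly. Finally, $p_t(\sigma,\cdot)=\E_\sigma\,p_{t'}(\sigma',\cdot)$, and convexity gives
\[
 D_t(\sigma)\le2\,\E_\sigma D_{t'}(\sigma')+2\,\E_\sigma\|G_{\sigma'}-G_\sigma\|^2\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{profile_cor} and Theorem \ref{torus_theorem}]
By Theorem \ref{density_theorem}, $p_t(\sigma,\cdot)$ converges in law, with uniformly integrable square, to
\[
 X=\exp(a\sqrt m\,Z-ma^2/2),
\]
where $Z$ is standard normal. The three limits are
\[
 \tfrac12\E|X-1|=2\Phi(a\sqrt m/2)-1,\qquad \E[X\log X]=ma^2/2,
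\]
and $\E(X-1)^2=e^{ma^2}-1$. On the two dimensional torus $m=4$ and $t_*=\frac{5(\pi-1)}{4\pi^2}n^4$, which gives Theorem \ref{torus_theorem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform_theorem}]
Write $t=t_1+t_2$ with $|t_1-t_2|\le1$. The proof of Theorem \ref{density_theorem} applies to both $t_1$ and $t_2$, with $a=e^{-s/2}$. By the symmetry of $P$ and \eqref{G_inner}, uniformly in $\sigma$ and $\tau$,
\[
 p_t(\sigma,\tau)=\langle p_{t_1}(\sigma,\cdot),p_{t_2}(\tau,\cdot)\rangle=\langle G_\sigma,G_\tau\rangle+o(1)=\exp(e^{-s}Q(\sigma,\tau))+o(1).
\]
The maximum of $Q(\sigma,\cdot)$ is $m$, and its minimum is $-m+o(1)$. To attain the latter, translate $\sigma$ by $\lfloor n/2\rfloor$ in every coordinate on the torus, or reflect it in every coordinate on the box. If necessary, transpose two pieces to return to $\Omega$. The two profiles follow.
\end{proof}

\appendix

\section{Sums over a random permutation}

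We use Maurey's concentration inequality \cite{Ma79}. If a function $Y$ of a uniform permutation of $N$ objects changes by at most $b$ under any transposition, then, for an absolute constant $c>0$,
\begin{equation}\label{maurey}
 \mathbf{Prob}(|Y-\E Y|>u)\le2\exp\left(-\frac{cu^2}{Nb^2}\right).
\end{equation}
Conditioning on one of the two classes costs at most a factor 2.

\begin{lemma}\label{permutation_lemma}
Let $\Gamma(i,x)$, for $0\le i<N$ and $x\in\Lambda$, be uniformly bounded real arrays whose row and column sums vanish. Suppose $N^{-2}\sum_{i,x}\Gamma(i,x)^2\to v$. If $\tau$ is uniform on $\Omega$, then
\[
 Y=N^{-1/2}\sum_i\Gamma(i,x_i(\tau))
\]
converges in law to a normal variable of mean 0 and variance $v$. Moreover $\E e^{uY}\to e^{u^2v/2}$ for every $u\in\bR$.
\end{lemma}

\begin{proof}
First let $\tau$ be uniform on $\sX$. Then $Y$ has mean 0 and variance $\frac1{N(N-1)}\sum\Gamma^2$, which settles convergence in law when $v=0$. Hoeffding's combinatorial central limit theorem \cite{Ho51} gives asymptotic normality whenever $\max\Gamma^2=o(N^{-1}\sum\Gamma^2)$, and this covers $v>0$.

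A transposition changes $Y$ by $O(N^{-1/2})$. By \eqref{maurey}, $Y$ is therefore uniformly sub-Gaussian, so its exponential moments converge. When there are two classes, a fixed transposition of two pieces exchanges them, so the same limits hold on each class.
\end{proof}

\end{document}
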